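\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\iq}{\iint_Q}
\newcommand{\is}{\iint_\Sigma}
\newcommand{\sA}{\mathsf A}
\newcommand{\sK}{\mathsf K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title[Degenerate Navier-Stokes equations in bounded domains]
{About the degenerate compressible Navier-Stokes equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the barotropic compressible Navier-Stokes equations with viscosity proportional to the density have global weak solutions in every smooth bounded domain of $\mathbb R^2$ or $\mathbb R^3$, under Navier's slip condition with any positive friction. The data may be large and contain vacuum, and every adiabatic exponent $\gamma>1$ is allowed. There is no drag, no singular pressure, no boundary condition on the density and no restriction on the curvature. The result extends to a class of superlinear viscosities and to the quantum Navier-Stokes equations, for which we also justify the low Planck limit. The proof uses an auxiliary cold pressure that is singular at two positive densities.
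\end{abstract}

\maketitle

\section{Introduction-Motivations}

We consider a barotropic fluid whose viscosity vanishes with the density, in a container $\Omega$ of dimension $d\in\{2,3\}$. For $x\in\Omega$ and $t>0$, the density $\rho$ and the velocity $u$ satisfy
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=2\nu\dv\mathbb S(u)+\eps^2\dv\mathbb S(z),\\[1mm]
\rho|_{t=0}=\rho_0,\qquad(\rho u)|_{t=0}=\rho_0u_0 .
\end{array}\right.
\end{equation}
Here $p(\rho)=\rho^\gamma$, $\nu>0$, $\eps\ge0$, $D(X)$ is the symmetric part of $\nabla X$, and
$$
\mathbb S(X)=\mu(\rho)D(X)+\lambda(\rho)(\dv X)I,\qquad
\lambda=\rho\mu'-\mu,\qquad z=\frac{\nabla\mu(\rho)}{\rho}.
$$
The main case is $\mu(\rho)=\rho$ and $\eps=0$. It contains the viscous shallow water system, for which $d=\gamma=2$. When $\mu(\rho)=\rho$ and $\eps>0$, the Bohm identity $\dv(\rho\nabla^2\log\rho)=2\rho\nabla(\Delta\sqrt\rho/\sqrt\rho)$ shows that \eqref{sys} is the quantum Navier-Stokes system with scaled Planck constant $\eps$. On the wall, with outer normal $n$, we impose
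\begin{equation}\label{bc}
u\cdot n=0,\qquad\big(2\nu\,\mathbb S(u)n\big)_{\rm tan}+\mu(\rho)\sA u=0,\qquad\eps\,\partial_n\rho=0 .
\end{equation}
For $\sA=\alpha I$ this is Navier's law with slip length $\nu/\alpha$. If $\eps=0$, nothing is imposed on the density.

Without walls, the existence theory is well developed. It rests on the entropy of Bresch, Desjardins and Lin \cite{BD03,BDL}, which controls $\sqrt\rho\,z$ in $L^2$. Mellet and Vasseur \cite{MV} proved the stability of weak solutions. Vasseur and Yu \cite{VY} and Li and Xin \cite{LX} constructed them, and Bresch, Vasseur and Yu \cite{BVY} treated general laws $\mu$. For $\eps>0$ we refer to J\"ungel \cite{J}, Gisclon and Lacroix-Violet \cite{GL}, Antonelli and Spirito \cite{AS}, and Lacroix-Violet and Vasseur \cite{LV}. These existence theorems are set in the torus or the whole space.

Much less is known with walls. There are results in a flat strip with capillarity \cite{BDL}, in one dimension \cite{LLX}, and under spherical symmetry \cite{GJX}. The closest work for curved domains is that of Bresch, Desjardins and G\'erard-Varet \cite{BDG}. They treat Dirichlet and Navier conditions, but add a turbulent drag and constrain the density at the wall and the curvature. Recently Li, L\"u and Zhou \cite{LLZ} obtained global strong solutions without vacuum for $\mu=\rho$ and $\eps=\nu$. They assume that the shape operator $\sK$ of the wall is nonnegative and that $\sA=2\nu\sK$. To our knowledge, the existence of global weak solutions of \eqref{sys}--\eqref{bc} in a general domain has remained open, even for the shallow water system.

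There are two obstacles. First, the entropy computation produces the wall integral
\begin{equation}\label{wall}
\ib\mu\,\sK u\cdot u+\ib\mu\,(2\nu\sK-\sA)u\cdot z ,
\end{equation}
and $z$ has no trace when $\eps=0$. The second term disappears if the density is constant along the wall or if $\sA=2\nu\sK$. We assume neither, and estimate it as a sum of Jacobians. Second, one needs approximate solutions that respect both the entropy and \eqref{bc}. The high order regularizations used on the torus would require further boundary conditions.

To overcome the second obstacle we start from the idea of \cite{GL}. There the cold pressure of Bresch and Desjardins \cite{BD07} is combined with the entropy and the Bohm identity. It controls negative powers of $\rho$ uniformly in $\eps$, so that $u$ is a genuine Sobolev function. We move the singularity of this pressure from $\rho=0$ to $\rho=\delta$ and add a second one at $\rho=1/\delta$, as in hard sphere models. The approximate density is then bounded above and below, and a second order regularization suffices. The entropy inequality and the chain rule in $u$ can be proved up to the wall, and all artificial terms are removed in a single limit.

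\begin{remark}
Several other ingredients are borrowed. The Galerkin scheme with mass diffusion follows \cite{F,J,BDZ}. Auxiliary linear and cubic drags are used as in \cite{VY}, after \cite{BD03}. Passing to the limit in an equation for truncations of the velocity is the method of \cite{LV}.
\end{remark}

Section 2 states the results, and Section 3 contains the estimates. In Section 4 we construct approximate solutions and prove their stability. Section 5 treats the limit $\eps\to0$.

\section{Main results}

Let $\Omega$ be a connected open subset, with $C^\infty$ boundary, of a flat torus of dimension $2$ or $3$. This includes every smooth bounded domain of $\mathbb R^d$. For $T>0$ we write $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. A field $X$ is \emph{tangent} if $X\cdot n=0$ on $\partial\Omega$, and $V$ is the space of tangent $H^1$ fields. The shape operator is $\sK X=(X\cdot\nabla)n$. The friction $\sA$ is a smooth field of symmetric endomorphisms of the tangent spaces of $\partial\Omega$. We extend $n$, $\sK$ and $\sA$ smoothly to $\overline\Omega$. Our hypotheses are the following.
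\begin{itemize}
\item[(H1)] $\mu\in C^\infty(0,\infty)$ and $0<\mu\le\rho\mu'\le m\mu$, where $m\ge1$ and $\gamma>2m-1$.
\item[(H2)] Either (a) $\sA$ is positive definite, or (b) $m=1$, $\sA\ge0$ and $\sK\le C_0\sA$ for some $C_0>0$.
\end{itemize}
Thus $\mu=\rho^m$ is allowed for $1\le m<(\gamma+1)/2$, and $\mu=\rho$ is allowed for all $\gamma>1$. We set $\mu(0)=\lambda(0)=0$. Case (a) puts no condition on $\Omega$. Case (b) adds perfect slip in a channel or around convex obstacles, and the condition $\operatorname{curl}u\times n=0$ in convex domains.

With $(\nabla X)_{ij}=\partial_jX_i$, define the symmetric forms
\begin{align*}
\cV(X,Y)&=2\nu\io\mathbb S(X):\nabla Y+\ib\sA(\mu X)\cdot Y,\\
\cR(X,Y)&=\io\big(\mu\nabla X:{}^t\nabla Y+\lambda\dv X\dv Y\big)+\ib\sK(\mu X)\cdot Y .
\end{align*}
Smooth tangent fields satisfy
\begin{equation}\label{curv}
n\cdot(X\cdot\nabla)Y=-\sK X\cdot Y\quad\text{on }\partial\Omega .
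\end{equation}
Hence, under \eqref{bc}, the right-hand side of the momentum equation tested with a tangent field $\phi$ equals $-\cV(u,\phi)-\eps^2\cR(z,\phi)$. The next definition gives these terms a meaning in the presence of vacuum.

\begin{defi}
Let $0\le\rho\in L^\infty(0,T;L^\gamma)$ satisfy $\nabla\mu(\rho)=\rho z$ with $\sqrt\rho\,z\in L^\infty(0,T;L^2)$. We write $X\in V_\rho$ if $\sqrt\rho\,X\in L^2(Q)$ and there is a matrix field, denoted by $\nabla X$, such that $\sqrt\mu\,\nabla X\in L^2(Q)$ and
\begin{equation}\label{grad}
\nabla(\mu X)=\mu\nabla X+X\otimes\nabla\mu\ \text{ in }\mathcal D'(Q),\qquad(\mu X)\cdot n=0\ \text{ on }\Sigma .
\end{equation}
The fields $z$, $X$ and $\nabla X$ are set to zero on $\{\rho=0\}$.
\end{defi}

By (H1), $\mu^2/\rho\le C(\rho+\rho^\gamma)$. So $\mu$ and $\mu X$ belong to $L^1(0,T;W^{1,1})$ and have traces in $L^1(\Sigma)$. The wall part of $\cV(u,u)$ means $\ib|\sA^{1/2}(\mu u)|^2/\mu$, with $0/0=0$.

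\begin{defi}\label{weak}
A pair $(\rho,u)$ is a global weak solution of \eqref{sys}--\eqref{bc} if the following holds for every $T$. The density is as above, $u\in V_\rho$, and $z\in V_\rho$ if $\eps>0$. For every smooth function $\psi$ and every smooth tangent field $\phi$ on $\overline Q$ that vanish near $t=T$,
\begin{gather}
\io\rho_0\psi(0)+\iq\rho(\partial_t\psi+u\cdot\nabla\psi)=0,\label{wmass}\\
\io\rho_0u_0\cdot\phi(0)+\iq\Big(\rho u\cdot\big(\partial_t\phi+(u\cdot\nabla)\phi\big)+p\dv\phi\Big)
=\int_0^T\big(\cV(u,\phi)+\eps^2\cR(z,\phi)\big).\label{wmom}
\end{gather}
\end{defi}

Let $w(\rho)=\int_0^\rho\mu'(s)s^{-1/2}ds$, so that $\nabla w(\rho)=\sqrt\rho\,z$. For $\mu=\rho$ we have $w=2\sqrt\rho$. The energy is
$$
E_\eps=\io\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+\frac{\eps^2}2\rho|z|^2\Big).
$$

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. Let $\nu>0$, let $\eps_0>0$ be arbitrary, and let $0\le\eps\le\eps_0$. Suppose that
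$$
0\le\rho_0\in L^\gamma(\Omega),\qquad w(\rho_0)\in H^1(\Omega),\qquad\sqrt{\rho_0}\,u_0\in L^2(\Omega).
$$
Then \eqref{sys}--\eqref{bc} has a global weak solution. It satisfies
\begin{equation}\label{energy}
E_\eps(t)+\int_0^t\cV(u,u)\le E_\eps(0)\quad\text{for a.e. }t>0,
\end{equation}
and, for every $T$,
\begin{equation}\label{bound}
\esup_{t<T}\io\rho|z|^2+\iq\big(\mu|\nabla u|^2+\eps^2\mu|\nabla z|^2+\rho^{5\gamma/3}\big)\le C .
\end{equation}
The constant $C$ is independent of $\eps$ and depends on the data only through an upper bound for the three norms above.
\end{theorem}

\begin{theorem}\label{planck}
Fix the data, and let $(\rho^\eps,u^\eps)$ be the solutions constructed for Theorem \ref{main}. Every sequence $\eps\to0$ has a subsequence along which, for all $T$,
$$
\rho^\eps\to\rho\ \text{ in }L^q(Q)\quad(1\le q<5\gamma/3),\qquad\rho^\eps u^\eps\to\rho u\ \text{ in }L^1(Q).
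$$
The limit is a global weak solution for $\eps=0$ and satisfies \eqref{energy} and \eqref{bound}.
\end{theorem}

\begin{remark}
We do not treat the no-slip condition, sublinear viscosities, or perfect slip on a strictly convex wall. In the last case the centrifugal force is an obstruction to \eqref{bound}, at least for smooth solutions.

To see this, take the unit disc, $\mu=\rho$, $\eps=0$ and $\sA=0$. Let $\rho_0=\eta$ and $u_0=\eta^{-1/2}g(|x|)x^\perp$, where $0\le g\in C_c^\infty(0,1)$ and $g\not\equiv0$. The three norms of these data stay bounded as $\eta\to0$. A smooth solution with $\rho>0$ conserves its mass $\pi\eta$ and its angular momentum $c\sqrt\eta$, so $\io\rho|u|^2\ge c^2/\pi$. The field $v=u+2\nu z$ satisfies
$$
\partial_t(\rho v)+\dv(\rho v\otimes u)+\nabla p=\nu\dv\big(\rho(\nabla u-{}^t\nabla u)\big).
$$
Multiplying by $x$ gives
$$
\frac d{dt}\io(\rho v\cdot x-2\nu\rho\log\rho)+\ib p=\io(\rho|u|^2+2p)\ge c^2/\pi .
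$$
If $\|\sqrt\rho\|_{H^1}\le M$ on $[0,T]$, the time integral of the left-hand side tends to $0$ with $\eta$. So, for any $T$ and $M$ and for small $\eta$, no smooth solution on $[0,T]$ obeys this bound.
\end{remark}

\section{A priori estimates}

In this section and in Section 4.1, we replace $\mu(\rho)$ by $\mu(\rho)+\sigma\rho$, with $0<\sigma<1$, and keep the same notation. The new law satisfies (H1) with the same $m$, and $\mu'\ge\sigma$. Unless stated otherwise, constants are independent of $\eps$, of $\sigma$, and of the parameter $\delta$ introduced below. Define $\varphi$, $\omega$ and $\Psi$ by
$$
\varphi'=\mu'/\rho,\qquad\omega'=\sqrt\mu\,\varphi',\qquad\Psi'=\mu\varphi',\qquad\varphi(1)=\omega(0)=\Psi(0)=0 .
$$
Then $z=\nabla\varphi(\rho)$, $\sqrt\mu\,z=\nabla\omega(\rho)$ and $\mu z=\nabla\Psi(\rho)$. By (H1), $\mu(\rho)/\mu(1)$ lies between $\rho$ and $\rho^m$, and $0\le\lambda\le(m-1)\mu$. Therefore
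\begin{equation}\label{growth}
\mu+\frac{\mu^2}\rho+\frac{\rho^\gamma}{\mu'}\le C(\rho+\rho^\gamma),\qquad\omega\le C(1+\rho^{3\gamma/4}),\qquad\Psi\le\sqrt\mu\,\omega .
\end{equation}
Moreover $\nabla p\cdot z=\gamma\rho^\gamma|z|^2/\mu'$, and $\mu\mu'/\rho^\gamma\le C\rho^{2m-1-\gamma}$ for $\rho\ge1$. So for every $\eta>0$,
\begin{equation}\label{absorb}
\mu|z|^2\le\eta\,\nabla p\cdot z+C_\eta\,\rho|z|^2 .
\end{equation}

In the next three lemmas, $\rho\in H^2(\Omega)$ has a positive minimum and satisfies $\partial_n\rho=0$, so that $z\in V$. The first lemma is a weighted form of Reilly's formula \cite{R}. It plays the role of the Bohm identity.

\begin{lemma}\label{reilly}
For $X,Y\in V$,
$$
\cR(X,Y)=\io\Big(\varphi'(\rho)\dv(\rho X)\dv(\rho Y)+\rho X\cdot(Y\cdot\nabla)z\Big).
$$
\end{lemma}

\begin{proof}
By density we may assume that $\rho$, $X$ and $Y$ are smooth. We have $\varphi'\dv(\rho Y)=\mu'\dv Y+z\cdot Y$ and $\lambda'=\rho\mu''$, and $\nabla z$ is symmetric. Hence
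$$
\rho\,\partial_i\big(\varphi'\dv(\rho Y)\big)=\partial_j(\mu\,\partial_iY_j)+\partial_i(\lambda\dv Y)+\rho Y_j\partial_jz_i .
$$
Multiply by $-X_i$, integrate by parts and use \eqref{curv}.
\end{proof}

The first inequality of the next lemma is well known on the torus; see \cite{J,BVY}.

\begin{lemma}\label{garding}
For every $\eta>0$,
$$
\io\frac{\rho^2}\mu|z|^4\le C\io\mu|\nabla z|^2,\qquad
\ib\mu|z|^2\le\eta\io\mu|\nabla z|^2+C_\eta\io\mu|z|^2 .
$$
Moreover $\io|\nabla^2\omega(\rho)|^2\le C\io\mu|\nabla z|^2$ and $\cR(z,z)\ge\frac12\io\mu|\nabla z|^2-C\io\mu|z|^2$.
\end{lemma}

\begin{proof}
Since $\nabla\rho=\rho z/\mu'$ and $z$ is tangent,
$$
\io\frac{\rho^2}\mu|z|^4\le m\io|z|^2z\cdot\nabla\rho=-m\io\rho\dv(|z|^2z)\le C\io\rho|z|^2|\nabla z| .
$$
The Cauchy-Schwarz inequality gives the first claim. The bound on $\nabla^2\omega(\rho)$ follows from
$$
\nabla(\sqrt\mu\,z)=\sqrt\mu\,\nabla z+\tfrac12\rho\mu^{-1/2}z\otimes z .
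$$
The trace inequality applied to $\sqrt\mu\,z$ gives the wall estimate. This implies the last claim, because $\lambda\ge0$.
\end{proof}

We now estimate the second term of \eqref{wall} without using $\nabla z$. Turning tangential derivatives into Jacobians is a classical device; see \cite{CL} for its use with slip conditions.

\begin{lemma}\label{jacobian}
Let $\mathsf M=2\nu\sK-\sA$. For $X\in V$,
$$
\Big|\ib\mu\,\mathsf MX\cdot z\Big|\le C\|\omega(\rho)\|_{H^1}\|\sqrt\mu\,\nabla X\|_{L^2}+C\ib\Psi(\rho)|X| .
$$
\end{lemma}

\begin{proof}
Let $\tau_{ij}=n_i\partial_j-n_j\partial_i$. For $g\in H^1$ and $h\in H^2$, the divergence theorem gives
$$
\ib g\,\tau_{ij}h=\io(\partial_ig\,\partial_jh-\partial_jg\,\partial_ih).
$$
Put $c_{ijk}=n_i\mathsf M_{jk}$. Since $\mathsf MX$ is tangent, on the wall we have
$$
\mu\,\mathsf MX\cdot z=\mathsf MX\cdot\nabla\Psi=X_kc_{ijk}\,\tau_{ij}\Psi=X_k\,\tau_{ij}(c_{ijk}\Psi)-X_k\Psi\,\tau_{ij}c_{ijk} .
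$$
The integral of the first term is bounded by $C\io|\nabla X|(\Psi+|\nabla\Psi|)$. Finally, $\Psi+|\nabla\Psi|\le\sqrt\mu\,(\omega+|\nabla\omega|)$.
\end{proof}

We next introduce the cold pressure. For $s>1$ let $y(s)=\big(\frac1{s-1}-1\big)_+$ and $G=y^4$. For $0<\delta<1/4$ and $\delta<\rho<1/\delta$, set
$$
H_c(\rho)=G(\rho/\delta)+G(3-2\delta\rho),\qquad p_c=\rho H_c'-H_c .
$$
Both functions vanish on $[2\delta,1/(2\delta)]$. On $(1,2)$ we have $y'=-(1+y)^2$ and $y''=2(1+y)^3$. It follows that $p_c'=\rho H_c''\ge0$ and
\begin{equation}\label{cold}
(H_c')^2\le\tfrac43H_cH_c'',\qquad|p_c|\le C(1+H_c)^{5/4},\qquad\rho^2H_c''\le C(1+H_c)^{3/2}.
\end{equation}

\begin{lemma}\label{coldlemma}
Let $\rho\in L^2(0,T;H^1)$ satisfy $\delta<\rho<1/\delta$ a.e. and
$$
\esup_{t<T}\io H_c(\rho)+\iq H_c''(\rho)|\nabla\rho|^2\le M .
$$
Then $\|p_c(\rho)\|_{L^{4/3}(Q)}+\|\nabla p_c(\rho)\|_{L^{20/19}(Q)}\le C(M)$.
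\end{lemma}

\begin{proof}
By truncating $\rho$, we may assume that it stays in a compact subinterval of $(\delta,1/\delta)$. By \eqref{cold}, $\sqrt{H_c}$ is bounded in $L^\infty(L^2)\cap L^2(H^1)\subset L^{10/3}(Q)$. Hence $p_c$ is bounded in $L^{4/3}$ and $\rho\sqrt{H_c''}$ is bounded in $L^{20/9}$. Now write $\nabla p_c=(\rho\sqrt{H_c''})(\sqrt{H_c''}\,\nabla\rho)$ and use H\"older's inequality.
\end{proof}

The approximate system has transport velocity $b$ and artificial force $f$, where
$$
b=u-\sigma^2z,\qquad f=\nabla p_c(\rho)+\sigma u+\sigma^2\frac{\rho^2}\mu|u|^2u .
$$
We also write
\begin{align*}
\cL(\phi)&=\int_0^T\big(\cV(u,\phi)+\eps^2\cR(z,\phi)\big)+\iq(\nabla p+f)\cdot\phi,\\
\mathcal D&=\cV(u,u)+\io\Big(\sigma|u|^2+\sigma^2\frac{\rho^2}\mu|u|^4\Big).
\end{align*}

\begin{defi}\label{approx}
Let $u_0\in C_c^\infty(\Omega)$. Let $\rho_0\in C^\infty(\overline\Omega)$ satisfy $\partial_n\rho_0=0$ and $2\delta\le\rho_0\le1/(2\delta)$. An \emph{approximate solution} is a pair $(\rho,u)$ with the following properties for every $T$.
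\begin{itemize}
\item[(i)] We have $\delta<\rho<1/\delta$ a.e., $\rho\in H^1(Q)\cap L^2(0,T;H^2)$, $u,z\in L^2(0,T;V)\cap L^4(Q)$ and $p_c(\rho)\in L^1(0,T;W^{1,1})$. Moreover $\partial_t\rho+\dv(\rho b)=0$ and $\rho(0)=\rho_0$.
\item[(ii)] For every tangent $\phi\in H^1(Q)\cap L^\infty(Q)$ that vanishes near $t=T$,
\begin{equation}\label{amom}
\io\rho_0u_0\cdot\phi(0)+\iq\rho u\cdot\big(\partial_t\phi+(b\cdot\nabla)\phi\big)=\cL(\phi).
\end{equation}
\item[(iii)] For a.e. $t$, with the constant $C$ found in Section 4.1,
\begin{equation}\label{aenergy}
E_\eps(t)+\io H_c(\rho(t))+\int_0^t\mathcal D\le e^{C\sigma^2t}E_\eps(0).
\end{equation}
\end{itemize}
\end{defi}

Property (i) alone implies
\begin{equation}\label{fisher}
\frac d{dt}\io\frac12\rho|z|^2=\cR(z,b).
\end{equation}
Indeed, $w(\rho)\in H^1(Q)\cap L^2(H^2)$ has zero normal derivative, so the left-hand side equals $\io\dv(\rho b)\,w'\Delta w$. We have $w'\Delta w=\varphi'\dv(\rho z)-\frac12|z|^2$. Integrating the last term by parts and using Lemma \ref{reilly} gives \eqref{fisher}.

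Define $\Lambda$ by $\Lambda''=\mu'/\rho^2$ and $\Lambda(1)=\Lambda'(1)=0$. Then
\begin{equation}\label{log}
\Lambda(\rho)\ge\sigma(\rho-1-\log\rho)\ge0,\qquad\frac d{dt}\io\Lambda(\rho)=\io z\cdot b\le\io z\cdot u .
\end{equation}
We shall also use the Gagliardo-Nirenberg inequality
\begin{equation}\label{gn}
\|\nabla g\|_{L^4}^2\le C\|g\|_{L^\infty}\|\Delta g\|_{L^2}\qquad(g\in H^2,\ \partial_ng=0).
\end{equation}

The following is the Bresch-Desjardins estimate in a domain with boundary.

\begin{proposition}\label{entropy}
Every approximate solution satisfies
$$
\esup_{t<T}\io\big(\rho|z|^2+\sigma\Lambda(\rho)\big)+\iq\Big(\mu|\nabla u|^2+(\eps^2+\sigma^2)\mu|\nabla z|^2+\nabla(p+p_c)\cdot z\Big)\le C .
$$
The constant depends on the data only through a bound for $E_\eps(0)+\io(\rho_0|z_0|^2+\sigma\Lambda(\rho_0))$.
\end{proposition}

\begin{proof}
\emph{Step 1: testing with $z$.} Let $e^{s\Delta}$ be the Neumann heat semigroup and $\Gamma_s(x,x')$ its kernel, which is symmetric and nonnegative. Put
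$$
J_\tau=\frac1\tau\int_0^\tau e^{s\Delta}ds,\qquad z_\tau=\nabla J_\tau\varphi(\rho).
$$
Since $-\Delta J_\tau=(I-e^{\tau\Delta})/\tau$ and $\varphi(\rho)\in H^1(Q)\cap L^\infty(Q)$, elliptic regularity shows that $z_\tau$ is a tangent field in $H^1(Q)\cap L^\infty(Q)$. As $\tau\to0$, it converges to $z$ in $L^2(0,T;V)$, and in $L^4(Q)$ by \eqref{gn}.

Take $\phi=\psi(t)z_\tau$ in \eqref{amom}, with $\psi\ge0$. By Lemma \ref{reilly},
$$
\io\rho u\cdot\big(\partial_tz_\tau+(b\cdot\nabla)z_\tau\big)
=\io\Big(\dv(\rho u)\,J_\tau\big(\varphi'\dv(\rho b)\big)+\rho u\cdot(b\cdot\nabla)z_\tau\Big)\longrightarrow\cR(u,b)
$$
in $L^1(0,T)$. All the other terms converge by (i), except that of the cold pressure.

For this term we use monotonicity. Let $q'=\sqrt{p_c'\varphi'}$ and $q(1)=0$, and write $[g]=g(\rho(t,x))-g(\rho(t,x'))$. The Cauchy-Schwarz inequality gives $[p_c][\varphi]\ge[q]^2$. It also gives $q^2\le p_c\varphi$, so $q(\rho)\in L^2(Q)$. Thus
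$$
\io\nabla p_c\cdot z_\tau=\frac1{2\tau}\io\io\Gamma_\tau\,[p_c][\varphi]
\ge\frac1{2\tau}\io\io\Gamma_\tau\,[q]^2=\frac1\tau\io q\,(I-e^{\tau\Delta})q .
$$
By the spectral theorem, the last expression increases to $\io|\nabla q|^2=\io\nabla p_c\cdot z$ as $\tau\downarrow0$, the limit being infinite if $q\notin H^1$. Letting $\psi$ approach indicator functions, we obtain
\begin{equation}\label{cross}
\frac d{dt}\io\rho u\cdot z\le\cR(u,b)-\cV(u,z)-\eps^2\cR(z,z)-\io(\nabla p+f)\cdot z .
\end{equation}
Here and below, such inequalities are meant after integration from $0$ to a.e. $t$.

\emph{Step 2: the entropy inequality.} Set
$$
\mathcal B=\io\Big(\rho u\cdot z+\big(\nu+\tfrac{\sigma^2}2\big)\rho|z|^2+\sigma\Lambda(\rho)\Big),\qquad a=\eps^2+\sigma^2(2\nu+\sigma^2).
$$
Since $b=u-\sigma^2z$ and $\nabla z$ is symmetric,
\begin{gather*}
\cR(u,b)+(2\nu+\sigma^2)\cR(z,b)-\eps^2\cR(z,z)=\cR(u,u)+2\nu\cR(u,z)-a\cR(z,z),\\
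2\nu\cR(u,z)-\cV(u,z)=\ib\mu\,\mathsf Mu\cdot z .
\end{gather*}
Hence \eqref{fisher}, \eqref{log} and \eqref{cross} give
\begin{equation}\label{bd}
\mathcal B'+a\cR(z,z)+\io\nabla(p+p_c)\cdot z\le\cR(u,u)+\ib\mu\,\mathsf Mu\cdot z+\sigma^2\io\frac{\rho^2}\mu|u|^3|z| .
\end{equation}

\emph{Step 3: the right-hand side.} We have $\nabla u:{}^t\nabla u=2|D(u)|^2-|\nabla u|^2$, and $\sK\le C\sA$ in both cases of (H2). Therefore
$$
\cR(u,u)\le C\,\cV(u,u)-\io\mu|\nabla u|^2 .
$$
Poincar\'e's inequality, \eqref{growth} and \eqref{aenergy} give $\|\omega(\rho)\|_{H^1}^2\le C+C\io\mu|z|^2$. In case (a) of (H2),
$$
\ib\Psi|u|\le\ib(\mu|u|^2+\omega^2)\le C\,\cV(u,u)+C\|\omega(\rho)\|_{H^1}^2 .
$$
In case (b), $\mu$ and $\Psi$ are multiples of $\rho$, and the trace theorem in $W^{1,1}$ gives
$$
\ib\Psi|u|\le C\io\rho\big(|u|+|\nabla u|+|u||z|\big).
$$
In both cases Lemma \ref{jacobian}, \eqref{aenergy} and Young's inequality yield
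$$
\ib\mu\,\mathsf Mu\cdot z\le\frac12\io\mu|\nabla u|^2+C\Big(1+\mathcal D+\io\mu|z|^2\Big).
$$
By Lemma \ref{garding} and $a\ge2\nu\sigma^2$, the last term of \eqref{bd} is at most $\frac a4\io\mu|\nabla z|^2+C\mathcal D$. We bound $\cR(z,z)$ from below by the same lemma and then use \eqref{absorb}. This gives
$$
\mathcal B'+\io\Big(\frac12\mu|\nabla u|^2+\frac a4\mu|\nabla z|^2+\frac12\nabla(p+p_c)\cdot z\Big)\le C\Big(1+\mathcal D+\io\rho|z|^2\Big).
$$
By \eqref{aenergy}, $\int_0^T\mathcal D\le C$ and $\mathcal B\ge\io(\frac\nu2\rho|z|^2+\sigma\Lambda)-C$. Gronwall's lemma concludes the proof.
\end{proof}

We deduce that the artificial force is small. Set
$$
\|X\|_\rho^2=\iq\big(\mu|\nabla X|^2+(\rho+\rho^\gamma)|X|^2\big)+\is\mu|X|^2 .
$$

\begin{lemma}\label{small}
Every approximate solution satisfies
\begin{equation}\label{fsmall}
\|\rho^\gamma\|_{L^{5/3}(Q)}\le C,\qquad\|f\|_{L^1(Q)}\le C\sigma^{1/4}+C_\sigma|\log\delta|^{-1/20},
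\end{equation}
where $C_\sigma$ is independent of $\delta$ and $\eps$. For every bounded $X\in L^2(0,T;V)$,
\begin{equation}\label{Lbound}
\eps^2\int_0^T|\cR(z,X)|\le C\eps\|X\|_\rho,\qquad|\cL(X)|\le C\|X\|_\rho+\|f\|_{L^1}\|X\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
On $\{\rho\ge1\}$ we have $\mu'\ge\mu(1)$, so $|\nabla\rho^{\gamma/2}|^2\le C\nabla p\cdot z$ there. Thus $\max(\rho,1)^{\gamma/2}$ is bounded in $L^\infty(L^2)\cap L^2(H^1)\subset L^{10/3}(Q)$.

By \eqref{aenergy}, H\"older's inequality and $\rho^2/\mu\le\rho/\sigma$, the two drag terms are $O(\sigma^{1/2})$ and $O(\sigma^{1/4})$ in $L^1(Q)$. Since $\nabla p_c\cdot z\ge\sigma H_c''|\nabla\rho|^2$, Lemma \ref{coldlemma} gives $\|\nabla p_c\|_{L^{20/19}}\le C_\sigma$. Moreover $\nabla p_c$ vanishes outside the set $\{\rho\notin[2\delta,1/(2\delta)]\}$. By \eqref{log} and Proposition \ref{entropy}, this set has measure at most $C/(\sigma^2|\log\delta|)$. H\"older's inequality gives \eqref{fsmall}.

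By Lemma \ref{garding} and \eqref{absorb}, $\eps^2\is\mu|z|^2\le C$. By \eqref{growth},
$$
|\nabla p|^2=\gamma(\rho^\gamma/\mu')\,\nabla p\cdot z\le C(\rho+\rho^\gamma)\,\nabla p\cdot z .
$$
So \eqref{Lbound} follows from the Cauchy-Schwarz inequality, \eqref{aenergy} and Proposition \ref{entropy}.
\end{proof}

\section{Proof of global existence of solutions}

We first construct approximate solutions and then remove the artificial terms. We use the Aubin-Lions-Simon lemma \cite[Corollary 4]{S} in the following form. A sequence bounded in $L^1(0,T;W^{1,1})$, whose time derivatives are bounded in $L^1(0,T;H^{-3})$, is relatively compact in $L^1(Q)$. Subsequences are chosen diagonally in $T$ and are not relabelled.

\subsection{Construction of an approximate solution}

\begin{proposition}\label{construct}
For all parameters and data as in Definition \ref{approx}, an approximate solution exists.
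\end{proposition}

\begin{proof}
\emph{Step 1: the Galerkin system.} Let $W_N$ be an increasing sequence of finite dimensional spaces of smooth tangent fields. We choose it so that $u_0\in W_1$ and $\bigcup W_N$ is dense, for the $C^1$ norm, among smooth tangent fields. We seek $\rho$ and $u(t)\in W_N$, with initial values $\rho_0$ and $u_0$, such that
\begin{gather}
\partial_t\rho+\dv(\rho u)=\sigma^2\Delta\mu(\rho),\qquad\partial_n\rho=0,\label{gmass}\\
\frac d{dt}\io\rho u\cdot\phi-\io\rho u\cdot(b\cdot\nabla)\phi+\cV(u,\phi)+\eps^2\cR(z,\phi)+\io(\nabla p+f)\cdot\phi=0\label{gmom}
\end{gather}
for all $\phi\in W_N$.

Local existence follows from the usual fixed point argument \cite{F,J,BDZ}. For a given $u\in C^{1/2}([0,T];W_N)$, the maximum principle for \eqref{gmass} gives $e^{-ct}\min\rho_0\le\rho\le e^{ct}\max\rho_0$, where $c=\|\dv u\|_{L^\infty}$. So \eqref{gmass} is a uniformly parabolic scalar equation with compatible data, and it has a unique classical solution with Schauder bounds \cite[Chapter V, \S7]{LSU}. For short times this solution stays in a compact subinterval of $(\delta,1/\delta)$. Given $\rho$, \eqref{gmom} is an ordinary differential equation with positive definite mass matrix, and its solution is Lipschitz in time. Schauder's theorem gives a fixed point on a short time interval.

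\emph{Step 2: energy and continuation.} Test \eqref{gmom} with $u$. Use \eqref{fisher} and the identity $\frac d{dt}\io F(\rho)=\io\rho F''(\rho)\nabla\rho\cdot b$. We get
$$
\frac d{dt}\Big(E_\eps+\io H_c\Big)+\mathcal D+\sigma^2\io\nabla(p+p_c)\cdot z+\sigma^2\eps^2\cR(z,z)=0 .
$$
By Lemma \ref{garding} and \eqref{absorb}, $\eps^2\cR(z,z)+\io\nabla p\cdot z\ge-CE_\eps$. This proves \eqref{aenergy}, with the additional term $\sigma^2\int_0^t\io\nabla p_c\cdot z$ on the left.

In the rest of the proof, constants may depend on $\sigma$ and $\delta$. Suppose that the maximal existence time $T^*$ is finite. Since $\rho>\delta$, the velocity is bounded in $W_N$ on $[0,T^*)$. The H\"older estimate for \eqref{gmass}, followed by the $L^q$ estimate for the equation of $\mu(\rho)$, bounds $\rho$ in $W^{2,1}_q$ for all $q<\infty$ \cite{LSU}. In particular, $\rho$ is uniformly Lipschitz in $x$. Now $\io H_c$ is bounded, and the singularities of $H_c$ have order $4>d$. So $\rho$ stays in a compact subinterval of $(\delta,1/\delta)$. Then \eqref{gmom} bounds $\partial_tu$ in every $L^q(0,T^*;W_N)$, and the solution extends as a classical solution to $T^*$ and beyond. Hence $T^*=\infty$.

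\emph{Step 3: the limit $N\to\infty$.} By \eqref{aenergy} and Korn's inequality, $u_N$ is bounded in $L^\infty(L^2)\cap L^2(V)\cap L^4(Q)$. Multiplying \eqref{gmass} by $-\mu'\Delta\mu$ gives
$$
\frac d{dt}\|\nabla\mu\|_{L^2}^2+c\|\Delta\mu\|_{L^2}^2\le C\|\nabla u\|_{L^2}^2+C\|u\|_{L^4}^2\|\nabla\mu\|_{L^4}^2 .
$$
By \eqref{gn}, $\rho_N$ is bounded in $L^2(H^2)\cap H^1(Q)$ and $z_N$ is bounded in $L^2(V)\cap L^4(Q)$. So $\rho_N\to\rho$ a.e. and in $L^2(H^1)$. Fatou's lemma applied to $H_c$ shows that $\delta<\rho<1/\delta$ a.e. By Lemma \ref{coldlemma}, $p_c(\rho_N)\to p_c(\rho)$ in $L^1(Q)$, and the gradients converge weakly in $L^{20/19}(Q)$.

For fixed $\phi\in\bigcup W_N$, the derivative $\frac d{dt}\io\rho_Nu_N\cdot\phi$ is bounded in $L^{20/19}(0,T)$. Hence $\rho_Nu_N\to\rho u$ in $C([0,T];L^2_{\rm weak})$, and so in $L^2(0,T;(H^1)')$. It follows that $\iq\rho_N|u_N|^2\to\iq\rho|u|^2$, which gives $u_N\to u$ in $L^2(Q)$. These convergences yield (i), property (iii) by lower semicontinuity, and \eqref{amom} for smooth tangent $\phi$.

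A general $\phi$ as in (ii) is the limit in $H^1(Q)$ of uniformly bounded smooth tangent fields. Indeed, write $\phi=(I-n\otimes n)\phi+(\phi\cdot n)n$. In the first term, approximate $\phi$ by smooth fields. In the second, approximate $\phi\cdot n$, which has zero trace, by smooth functions vanishing near $\Sigma$. Every term of \eqref{amom} is continuous under this convergence.
\end{proof}

Fix $\zeta\in C_c^\infty([0,\infty))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$. For $L\ge1$ let $\beta_L(v)=\zeta(|v|/L)v$. Then $|\beta_L'|\le C$ and $|\beta_L''|\le C/L$. The Jacobian matrix $\beta_L'(v)$ is a linear combination of $I$ and $v\otimes v$. It is therefore symmetric, and $\beta_L'(v)\phi$ is tangent whenever $v$ and $\phi$ are tangent.

\begin{lemma}\label{renorm}
Every approximate solution satisfies, for $\phi$ as in Definition \ref{weak},
\begin{equation}\label{ren}
\io\rho_0\beta_L(u_0)\cdot\phi(0)+\iq\rho\beta_L(u)\cdot\big(\partial_t\phi+(b\cdot\nabla)\phi\big)=\cL\big(\beta_L'(u)\phi\big).
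\end{equation}
\end{lemma}

\begin{proof}
If $\Phi$ is admissible in \eqref{amom}, then so is $\Phi/\rho$, by the two-sided bound on $\rho$. Since $\rho(\partial_t+b\cdot\nabla)\rho^{-1}=\dv b$, we find
\begin{equation}\label{ueq}
\io u_0\cdot\Phi(0)+\iq u\cdot\partial_t\Phi=\iq\Phi\cdot(b\cdot\nabla)u+\cL(\Phi/\rho).
\end{equation}
Let $\xi=\rho\phi$. For $t<0$ set $u(t)=u_0$ and $\xi(t)=\zeta(-t)\xi(0)$. Let the subscript $h$ denote convolution in time with an even mollifier of width $h$. This operation preserves tangency, so $\Phi=(\beta_L'(u_h)\xi)_h$ is admissible for small $h$. The left-hand side of \eqref{ueq} then equals
$$
-\int_{-\infty}^T\io\partial_tu_h\cdot\beta_L'(u_h)\xi=\int_{-\infty}^T\io\beta_L(u_h)\cdot\partial_t\xi .
$$
As $h\to0$, $\Phi$ stays bounded and converges to $\beta_L'(u)\xi$ in $L^2(0,T;V)$. Thus
$$
\io\rho_0\beta_L(u_0)\cdot\phi(0)+\iq\beta_L(u)\cdot\partial_t(\rho\phi)=\iq\rho\phi\cdot(b\cdot\nabla)\beta_L(u)+\cL\big(\beta_L'(u)\phi\big).
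$$
Integrate the transport term by parts and use $\dv(\rho b)=-\partial_t\rho$.
\end{proof}

\subsection{Stability}

From now on, $\mu$ denotes the original law and $(\rho_0,u_0)$ are the data of Theorem \ref{main}. We first regularize the data. Truncate $\rho_0$ to $[1/j,j]$, apply $w$, run the Neumann heat flow for a short time, and apply $w^{-1}$. This gives smooth positive densities $\rho_{0j}$ with $\partial_n\rho_{0j}=0$ such that
$$
\rho_{0j}\to\rho_0\ \text{ in }L^\gamma,\qquad w(\rho_{0j})\to w(\rho_0)\ \text{ in }H^1 .
$$
Choose $u_{0j}\in C_c^\infty(\Omega)$ with $\sqrt{\rho_{0j}}\,u_{0j}\to\sqrt{\rho_0}\,u_0$ in $L^2$.

Next take $\sigma_j<1/j$ so small that $\sigma_j\io\Lambda(\rho_{0j})+\sigma_j\|\nabla\sqrt{\rho_{0j}}\|_{L^2}\le1/j$. The initial energies then converge, and the constants of Section 3 are independent of $j$. Finally take $\delta_j$ so small that $2\delta_j\le\rho_{0j}\le1/(2\delta_j)$ and that the last term of \eqref{fsmall}, for $T=j$, is at most $1/j$. None of these choices depends on $\eps\in[0,\eps_0]$.

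Theorem \ref{main} follows from Proposition \ref{construct} and the case $\eps_j=\eps$ of the next result.

\begin{proposition}\label{stable}
Let $j\to\infty$ along any sequence. Let $(\rho_j,u_j)$ be approximate solutions with the above data and parameters, and with Planck constants $\eps_j\to\eps$ in $[0,\eps_0]$. Along a subsequence, $\rho_j\to\rho$ and $\rho_ju_j\to\rho u$ in $L^1(Q)$ for every $T$. The pair $(\rho,u)$ is a global weak solution satisfying \eqref{energy} and \eqref{bound}.
\end{proposition}

\begin{proof}
Write $\mu_j=\mu(\rho_j)+\sigma_j\rho_j$, and define $z_j$, $b_j$, $f_j$, $\omega_j$ and $\cL_j$ accordingly. By \eqref{fsmall}, $f_j\to0$ in $L^1(Q)$.

\emph{Step 1: the density.} We have
$$
\nabla\mu_j=\rho_jz_j,\qquad\partial_t\mu_j=-\dv(\mu_jb_j)-\lambda(\rho_j)\dv b_j .
$$
By \eqref{aenergy} and Proposition \ref{entropy}, $\sqrt{\rho_j}\,b_j$ and $\sqrt{\mu_j}\,\nabla b_j$ are bounded in $L^2(Q)$. By \eqref{growth}, the compactness lemma applies to $\mu_j$. Since $\sigma_j\rho_j\to0$ in $L^1$ and $\mu$ is a homeomorphism of $[0,\infty)$, we get $\rho_j\to\rho$ a.e. Then \eqref{fsmall} gives convergence in $L^q(Q)$ for $q<5\gamma/3$.

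In particular $\sqrt{\rho_j}\to\sqrt\rho$ and $\sqrt{\mu_j}\to\sqrt{\mu(\rho)}$ in $L^2(Q)$. Let $P=\{\rho>0\}$. On $P$, define $\sqrt\rho\,z$ as the weak-$*$ limit of $\sqrt{\rho_j}\,z_j$ in $L^\infty(L^2)$. Then $\nabla\mu(\rho)=\rho z$, and $\mu_j\rightharpoonup\mu(\rho)$ weakly in $L^1(0,T;W^{1,1})$.

\emph{Step 2: pointwise convergence of the fields.} Let $\chi\in C_c^\infty(0,\infty)$. The sequence $\chi(\rho_j)\rho_ju_j$ is bounded in $L^1(0,T;W^{1,1})$. Test \eqref{amom} with $\chi(\rho_j)\phi$, where $\phi\in C_c^\infty(Q)$. Use \eqref{Lbound} and
$$
(\partial_t+b_j\cdot\nabla)\chi(\rho_j)=-\rho_j\chi'(\rho_j)\dv b_j,\qquad\|\chi(\rho_j)\phi\|_{\rho_j}\le C\|\phi\|_{L^\infty(W^{1,\infty})}.
$$
It follows that $\partial_t(\chi(\rho_j)\rho_ju_j)$ is bounded in $L^1(0,T;H^{-3})$. Using countably many $\chi$, we obtain $u_j\to u$ a.e. on $P$. Hence $\rho_j\beta_L(u_j)\to\rho\beta_L(u)$ in $L^1(Q)$. Since $\iq\rho_j|u_j|1_{\{|u_j|>L\}}\le C/L$, we also have $\rho_ju_j\to\rho u$ in $L^1(Q)$. As $\sigma_j^2\rho_jz_j\to0$ in $L^1(Q)$, \eqref{wmass} follows.

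Suppose that $\eps>0$. By \eqref{growth} and Step 1, $\omega_j(\rho_j)\to\omega(\rho)$ in $L^2(Q)$. By Lemma \ref{garding}, this sequence is bounded in $L^2(H^2)$. So its gradient $\sqrt{\mu_j}\,z_j$ converges in $L^2(Q)$, and $z_j\to z$ a.e. on $P$.

\emph{Step 3: gradients and traces.} Let $(X_j,X,\mathsf B)$ be $(u_j,u,\sA^{1/2})$ or, if $\eps>0$, $(z_j,z,I)$. In both cases $X_j$ is tangent, $X_j\to X$ a.e. on $P$, and
$$
\iq\big(\rho_j|X_j|^2+\mu_j|\nabla X_j|^2\big)+\is\mu_j|\mathsf BX_j|^2\le C .
$$
On $P$, define $\sqrt\mu\,\nabla X$ as the weak limit of $\sqrt{\mu_j}\,\nabla X_j$. Consider the identity
$$
\nabla\big(\mu_j\beta_L(X_j)\big)=\big[\sqrt{\mu_j}\,\beta_L'(X_j)\big]\sqrt{\mu_j}\,\nabla X_j+\big[\sqrt{\rho_j}\,\beta_L(X_j)\big]\otimes\sqrt{\rho_j}\,z_j .
$$
The factors in square brackets converge strongly in $L^2(Q)$, to limits that vanish outside $P$. So $\mu_j\beta_L(X_j)\rightharpoonup\mu\beta_L(X)$ weakly in $L^1(0,T;W^{1,1})$, and the traces converge weakly in $L^1(\Sigma)$. Moreover
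$$
\nabla\big(\mu\beta_L(X)\big)=\mu\beta_L'(X)\nabla X+\beta_L(X)\otimes\nabla\mu .
$$
By dominated convergence, $\mu\beta_L(X)\to\mu X$ in $L^1(0,T;W^{1,1})$ as $L\to\infty$. This proves \eqref{grad}, so $X\in V_\rho$.

The sequence $\mu_jX_j$ is bounded in $L^1(0,T;W^{1,1})$, hence in $L^1(\Sigma)$. Therefore
\begin{equation}\label{tail}
\is\mu_j1_{\{|X_j|>L\}}\le\frac CL,\qquad\is\mu_j\big|\mathsf B\big(X_j-\beta_L(X_j)\big)\big|\le\frac C{\sqrt L}.
\end{equation}
The second bound follows from the first by the Cauchy-Schwarz inequality, because $\beta_L(X_j)$ is parallel to $X_j$. We conclude that $\mathsf B\mu_jX_j\rightharpoonup\mathsf B(\mu X)$ weakly in $L^1(\Sigma)$.

Consequently, for smooth tangent $\phi$,
\begin{equation}\label{Llim}
\cL_j(\phi)\to\int_0^T\big(\cV(u,\phi)+\eps^2\cR(z,\phi)\big)-\iq p(\rho)\dv\phi .
\end{equation}
When $\eps=0$, the capillary term tends to zero by \eqref{Lbound}.

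\emph{Step 4: the momentum equation.} Let $Y_j=(\beta_L'(u_j)-I)\phi$. Then
$$
|Y_j|\le C1_{\{|u_j|>L\}},\qquad|\nabla Y_j|\le C1_{\{|u_j|>L\}}+C|\nabla u_j|/L .
$$
We have $\iq\rho_j1_{\{|u_j|>L\}}\le C/L^2$. Interpolating with \eqref{fsmall}, we see that $\iq\rho_j^\gamma1_{\{|u_j|>L\}}\to0$ as $L\to\infty$, uniformly in $j$. Together with \eqref{tail}, this gives $\sup_j\|Y_j\|_{\rho_j}\to0$. So by \eqref{Lbound},
$$
\lim_{L\to\infty}\limsup_{j\to\infty}\big|\cL_j(\beta_L'(u_j)\phi)-\cL_j(\phi)\big|=0 .
$$
For fixed $L$, the functions $\beta_L(v)$ and $\beta_L(v)\otimes v$ are bounded and continuous. Hence the left-hand side of \eqref{ren} converges to
$$
\io\rho_0\beta_L(u_0)\cdot\phi(0)+\iq\rho\beta_L(u)\cdot\big(\partial_t\phi+(u\cdot\nabla)\phi\big).
$$
Let $L\to\infty$. Dominated convergence and \eqref{Llim} give \eqref{wmom}.

Finally, \eqref{energy} and \eqref{bound} follow from \eqref{aenergy}, Proposition \ref{entropy} and \eqref{fsmall}, by Fatou's lemma and weak lower semicontinuity. For the wall part of $\cV(u,u)$, we use the weak convergence of $(\mu_j,\sA^{1/2}\mu_ju_j)$ in $L^1(\Sigma)$ and the convexity and lower semicontinuity of $(r,v)\mapsto|v|^2/r$.
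\end{proof}

\section{Low Planck limit}

We prove Theorem \ref{planck}. Let $\eps_k\to0$. Each solution $(\rho^{\eps_k},u^{\eps_k})$ is a limit of approximate solutions with Planck constant $\eps_k$. Choose one of them, $(\tilde\rho_k,\tilde u_k)$, with index $j_k>j_{k-1}$ and with
$$
\int_0^k\io\big(|\tilde\rho_k-\rho^{\eps_k}|+|\tilde\rho_k\tilde u_k-\rho^{\eps_k}u^{\eps_k}|\big)\le\frac1k .
$$
Proposition \ref{stable} applies to $(\tilde\rho_k,\tilde u_k)$ with $\eps=0$. Along a subsequence, it gives a global weak solution $(\rho,u)$ for $\eps=0$ that satisfies \eqref{energy} and \eqref{bound}. By construction, $(\rho^{\eps_k},\rho^{\eps_k}u^{\eps_k})\to(\rho,\rho u)$ in $L^1(Q)$. The uniform bound \eqref{bound} improves the convergence of the densities to $L^q(Q)$ for $q<5\gamma/3$. \qed

\end{document}
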